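\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Schwarzschild black hole as accelerator of particles with tilted spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study collisions of spinning test particles in the Schwarzschild
background for an arbitrary direction of spin, keeping all velocities
timelike. If the spin is orthogonal to the orbital plane, the
Ba\~{n}ados-Silk-West effect is known to require $E/m<\frac{1}{2\sqrt{3}}$.
We find the exact condition for a tilted spin. It places no restriction on
$E/m$ once the tilt towards the radial direction reaches $45^{\circ}$. We then
prove that, however small the spins, multiple scattering can make the energy in
the centre of mass frame grow without bound, although only finitely many
particles with a fixed total energy are sent from infinity. The growth is
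exponential in the number of collisions. For small spins, no faster law is
possible, and without tilt the collision energy stays bounded.
\end{abstract}

\maketitle

\section{Introduction}

In 2009, Ba\~{n}ados, Silk and West (BSW) found that the energy $E_{c.m.}$ in
the centre of mass frame of two particles colliding near an extremal Kerr
horizon can be arbitrarily large \cite{ban}. Grib and Pavlov extended this to
nonextremal horizons, where one of the particles has to be prepared by multiple
scattering \cite{gp}. For the Schwarzschild black hole, divergent $E_{c.m.}$ was
obtained with spinning particles in \cite{abk}, but at the price of superluminal
motion. Zaslavskii \cite{z} avoided this by using near-critical particles close
to the horizon. Their energy-to-mass ratio must obey $E/m<\frac{1}{2\sqrt{3}}$.
He also suggested, without a construction, that multiple scattering makes the
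effect available to particles coming from infinity. The later studies of other
metrics \cite{jg,sh} and the recent exact analysis of the superluminal boundary
\cite{fl} keep the assumption of \cite{abk,z} that the spin is orthogonal to the
plane of motion.

Two questions remain. The first is whether the restriction on $E/m$ is a
property of the effect or only of this assumption. The second is whether
multiple scattering really helps when all the energy sent from infinity is
counted. There are reasons for doubt. For spinless particles, the cost of
preparing a near-critical state is a known obstacle \cite{ks,z20}. Moreover,
Chen, Wang and Shao \cite{cws} have proved that no finite network of collisions
of geodesic particles returns more energy than it receives if the Kerr parameter
satisfies $a\leq M/\sqrt{2}$. Spin-dependent forces are outside their
assumptions.

In the present work we answer both questions within the model of \cite{z}. In
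Sec.~\ref{sec:direct} we find the exact condition for the BSW effect with a
tilted spin and show that every $E/m>0$ is possible, for every nonzero spin. In
Sec.~\ref{sec:mult}, which contains the main result, we prove that a fixed
finite supply of particles from infinity can produce unbounded $E_{c.m.}$, for
arbitrarily small spins and without superluminal motion. In Sec.~\ref{sec:restr}
we show that, for small spins, this requires both the tilt and an unbounded
number of collisions.

We use units $G=c=1$.

\section{Basic formulas}

The metric is
\begin{equation}
ds^{2}=-fdt^{2}+\frac{dr^{2}}{f}+r^{2}(d\theta^{2}+\sin^{2}\theta\,d\phi^{2}),
\qquad f=1-\frac{2M}{r}.
\end{equation}
A particle with momentum $P^{\mu}=mU^{\mu}$, $U_{\mu}U^{\mu}=-1$, and spin tensor
$S^{\mu\nu}$ obeys the Mathisson-Papapetrou-Dixon equations with the Tulczyjew
condition \cite{dix},
\begin{equation}
\frac{DP_{\mu}}{d\lambda}=-mF_{\mu\nu}u^{\nu},\qquad
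\frac{DS^{\mu\nu}}{d\lambda}=P^{\mu}u^{\nu}-P^{\nu}u^{\mu},\qquad
S^{\mu\nu}P_{\nu}=0,  \label{mpd}
\end{equation}
where $F_{\mu\nu}=R_{\mu\nu\rho\sigma}S^{\rho\sigma}/2m$ and
$u^{\mu}=dx^{\mu}/d\lambda$. The mass $m$ and the spin per unit mass $s$, defined
by $S_{\mu\nu}S^{\mu\nu}=2m^{2}s^{2}$, are conserved. With a suitable choice of
$\lambda$, the velocity is \cite{er} (see also \cite{biz})
\begin{equation}
u^{\mu}=\left(1+\frac{S^{\rho\sigma}F_{\rho\sigma}}{2m}\right)U^{\mu}
+\frac{1}{m}S^{\mu\nu}F_{\nu\rho}U^{\rho}.  \label{vel}
\end{equation}
Multiplying $P^{\mu}$ and $S^{\mu\nu}$ by the same positive constant gives a
solution with the same world line.

Let $\mathbf{e}_{0},\mathbf{e}_{1}$ be the time and radial vectors of the static
orthonormal frame, boosted radially with rapidity $\psi$. Let
$\mathbf{e}_{2},\mathbf{e}_{3}$ be orthonormal and tangent to the sphere. We
choose $\psi$ and $\mathbf{e}_{2}$ so that
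\begin{equation}
U=\gamma\mathbf{e}_{0}+\beta\mathbf{e}_{2},\qquad \beta\geq 0,\qquad
\gamma=\sqrt{1+\beta^{2}}.
\end{equation}
With $\mathbf{k}=\beta\mathbf{e}_{0}+\gamma\mathbf{e}_{2}$, the general spin
tensor is
\begin{equation}
S=m\,(s_{1}\,\mathbf{k}\wedge\mathbf{e}_{3}+s_{2}\,\mathbf{e}_{3}\wedge\mathbf{e}_{1}
+s_{3}\,\mathbf{e}_{1}\wedge\mathbf{k}),\qquad s_{1}^{2}+s_{2}^{2}+s_{3}^{2}=s^{2}.
\end{equation}
Thus $s_{1}$ is the radial component of the spin in the rest frame, $s_{2}$ is
the component along the transverse momentum, and $s_{3}$ is the component along
the orbital angular momentum. The nonzero components are $S^{01}=-m\beta s_{3}$,
$S^{03}=m\beta s_{1}$, $S^{12}=m\gamma s_{3}$, $S^{13}=-ms_{2}$,
$S^{23}=m\gamma s_{1}$.

Put $q=M/r^{3}$. For any $\psi$, we have $R_{2323}=-R_{0101}=2q$ and
$R_{0202}=R_{0303}=-R_{1212}=-R_{1313}=q$. Hence
\begin{equation}
(F_{01},F_{02},F_{03},F_{12},F_{13},F_{23})
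=q\,(2\beta s_{3},\,0,\,\beta s_{1},\,-\gamma s_{3},\,s_{2},\,2\gamma s_{1}).
\label{F}
\end{equation}
It follows that $F_{\nu\rho}U^{\rho}=-3q\beta\gamma\,(0,s_{3},0,s_{1})$ and
$S^{\rho\sigma}F_{\rho\sigma}/2m
=q[(2+3\beta^{2})s_{1}^{2}-s_{2}^{2}-(1+3\beta^{2})s_{3}^{2}]$. Substitution into
(\ref{vel}) gives
\begin{equation}
(u^{0},u^{1},u^{2},u^{3})
=(\gamma A,\;3q\beta\gamma s_{1}s_{2},\;\beta C,\;-3q\beta\gamma s_{2}s_{3}),
\label{u}
\end{equation}
\begin{equation}
A=1+q(3s_{1}^{2}-s^{2}),\qquad C=1+q(3s_{3}^{2}-s^{2}).
\end{equation}
(If $A<0$, the sign of $\lambda$ is reversed.) We call the motion subluminal if
\begin{equation}
\mathcal{D}\equiv-u_{\mu}u^{\mu}
=A^{2}+\beta^{2}(A^{2}-C^{2})-9q^{2}\beta^{2}\gamma^{2}s_{2}^{2}(s^{2}-s_{2}^{2})>0.
\label{D}
\end{equation}
This condition does not involve $\psi$.

We will also need
\begin{equation}
X\equiv-P_{t}=m\gamma\sqrt{f}\cosh\psi,\qquad P^{r}=m\gamma\sqrt{f}\sinh\psi,
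\label{X}
\end{equation}
and the conserved Killing energy \cite{dix,wald}
\begin{equation}
E=X+\frac{M}{r^{2}}\Sigma,\qquad \Sigma\equiv S^{rt}=m\beta s_{3}.  \label{E}
\end{equation}

We call the spin aligned if $s_{1}=s_{2}=0$. This property is preserved, and the
motion is then planar. Take this plane as the equator, with the spin along the
polar axis. In terms of the total angular momentum $J$ and $L=r^{2}P^{\phi}$, one
has \cite{abk,z}
\begin{equation}
X=E-qsL,\quad L=\frac{J-Es}{1-qs^{2}},\quad \Sigma=\frac{sL}{r},\quad
(P^{r})^{2}=X^{2}-f\left(m^{2}+\frac{L^{2}}{r^{2}}\right).  \label{al}
\end{equation}

\section{Avoidance of superluminal motion}
\label{sec:direct}

Let particles 1 and 2 collide at $r=r_{c}$, with $f_{c}=f(r_{c})\rightarrow 0$.
Particle 2 is usual: it moves inwards, $X_{2}$ has a positive limit, and its
transverse momentum is bounded. Particle 1 is near-critical, that is,
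$X_{1}=O(\sqrt{f_{c}})$. We fix its mass $m_{1}$, its spin $s>0$ and the ratio
$e=E_{1}/m_{1}>0$. Suppose that at the collision $s_{i}/s$ tends to a unit vector
$n_{i}$ with $n_{3}>0$. By (\ref{E}),
\begin{equation}
\beta\rightarrow\beta_{H}=\frac{4Me}{sn_{3}}.
\end{equation}
Put $x=s^{2}/8M^{2}$, so that $x\beta_{H}^{2}=2e^{2}/n_{3}^{2}$. Then (\ref{D})
tends to
\begin{align}
\mathcal{D}_{H}={}&[1+x(3n_{1}^{2}-1)]^{2}  \notag \\
&+\frac{6e^{2}}{n_{3}^{2}}\left[(n_{1}^{2}-n_{3}^{2})(2+x-3xn_{2}^{2})
-3n_{2}^{2}(1-n_{2}^{2})\left(x+\frac{2e^{2}}{n_{3}^{2}}\right)\right].
\label{DH}
\end{align}
If $\mathcal{D}_{H}<0$, the particle is superluminal for small $f_{c}$.

Now let $\mathcal{D}_{H}>0$. Since the tilted spin precesses, we must check the
whole trajectory. Fix $\psi$, take $s_{i}=sn_{i}$ at the collision, and determine
$\beta$ from
\begin{equation}
e=\gamma\sqrt{f_{c}}\cosh\psi+\frac{M\beta sn_{3}}{r_{c}^{2}}.
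\end{equation}
By the implicit function theorem, there is a solution tending to $\beta_{H}$.
Place these data at $t=0$. In Kruskal coordinates, the static frame on this slice
extends smoothly to the bifurcation sphere, and (\ref{mpd}), (\ref{vel}) is a
smooth system. As $r_{c}\rightarrow 2M$, the data therefore converge to
subluminal data on that sphere.

The limiting solution is timelike for $|\lambda|\leq\lambda_{0}$, with some
$\lambda_{0}>0$. Its ends thus lie strictly inside the white hole and black hole
regions. By continuous dependence on the data, both properties hold for all
$r_{c}$ close enough to $2M$. So the trajectory is subluminal all the way from
the past horizon to the future one, and particle 1 may be launched at any point
of it.

Finally, $P_{2}^{r}=-X_{2}+O(f_{c})$, and (\ref{X}) gives
\begin{equation}
E_{c.m.}^{2}=\frac{2(X_{1}X_{2}-P_{1}^{r}P_{2}^{r})}{f_{c}}+O(1)
=\frac{2m_{1}\gamma X_{2}\exp\psi}{\sqrt{f_{c}}}+O(1)\rightarrow\infty.
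\label{ecm}
\end{equation}

\medskip
\noindent\textbf{Result 1.} \textit{For the BSW effect with a subluminal
near-critical particle of given $e$, $s$ and $n_{i}$, the condition
$\mathcal{D}_{H}\geq 0$ is necessary and $\mathcal{D}_{H}>0$ is sufficient.}
\medskip

For a spin tilted by an angle $\vartheta$ towards the radial direction,
$n_{i}=(\sin\vartheta,0,\cos\vartheta)$, the sufficient condition reads
\begin{equation}
6e^{2}(2+x)(1-\tan^{2}\vartheta)<[1+x(3\sin^{2}\vartheta-1)]^{2}.  \label{tilt}
\end{equation}
At $\vartheta=0$ we recover the inequality $e^{2}<(1-x)^{2}/[6(2+x)]$ of
\cite{z}, which gives $e<\frac{1}{2\sqrt{3}}$ in the range $x<1$ considered
there. For $45^{\circ}\leq\vartheta<90^{\circ}$, the left side of (\ref{tilt}) is
nonpositive and the right side is positive. \textit{Thus the effect exists for
every $e>0$ and every $s>0$.} By continuity of (\ref{DH}), it occurs for an open
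set of spin directions.

As in \cite{z}, the near-critical particle is confined to a thin layer near the
horizon. It does not arrive from infinity, even if $e\geq 1$. We now show how it
can be produced from particles that do.

\section{Multiple scattering}
\label{sec:mult}

By a cascade we mean the following process. Finitely many particles with total
Killing energy $E_{0}$ are sent from infinity. A collision is an event with
$r>2M$ at which finitely many world lines end and finitely many begin. The sums
of $P^{\mu}$ and of $S^{\mu\nu}$ are conserved there, as in \cite{moo}, and
$E_{c.m.}$ is the norm of the total momentum. World lines may also cross without
a collision. Every particle has $m>0$ and $s\leq s_{\max}$, and is subluminal
everywhere outside the horizon. Only finitely many collisions precede any given
$t$, and we number them in order of $t$.

Two facts drive the construction. First, (\ref{E}) allows $E<0$ near the horizon.
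Second, $u^{1}\neq 0$ in (\ref{u}) if $\beta s_{1}s_{2}\neq 0$. This is an
instance of hidden momentum \cite{ghw}. It allows a particle to move outwards
while carrying inward momentum, so a chain of such particles can act as a rope
under tension. The rope holds matter near the horizon, as in Geroch's thought
experiment \cite{bek}, while particles with $E<0$ are dropped. We now give the
exact construction, for any $s_{\max}>0$.

\medskip
\textit{1. Choice of spin.} Let $\mathbf{p}$ be the spatial part of $U$ in the
static frame. When $\mathbf{p}$ is varied, we keep fixed the spin components in
the rest frame reached by a pure boost. By (\ref{vel}), for $|\mathbf{p}|\leq 3$
the velocity in the static frame is
$\mathbf{p}/\sqrt{1+\mathbf{p}^{2}}+O(s^{2}/M^{2})$. This estimate is uniform in
$r>2M$ and also holds for the first derivatives in $\mathbf{p}$. Choose
$s_{0}\in(0,s_{\max}]$ so small that, for $s\leq s_{0}$ and
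$|\mathbf{p}|\leq 3$, we have $A>0$, $\mathcal{D}>0$, and the derivative of the
velocity with respect to $\mathbf{p}$ is invertible. Since $\mathcal{D}$ does not
depend on $\psi$, all states with $s\leq s_{0}$ and $\beta\leq 3$ are subluminal.

We need two kinds of aligned particles with $s=s_{0}$.

(a) Take $E=m$ and $J-Es_{0}=\pm Mm$. Decreasing $s_{0}$ if necessary, we find
from (\ref{al}) that $X>0$, $\beta<1$ and
\begin{equation}
\frac{(P^{r})^{2}}{m^{2}}\geq\frac{2M}{r}-\frac{2qs_{0}|L|}{m}
-\frac{L^{2}}{m^{2}r^{2}}>0
\end{equation}
for all $r\geq 2M$. These particles fall from infinity to any radius and bring
\begin{equation}
\Sigma=\pm\frac{mMs_{0}}{r(1-qs_{0}^{2})}.  \label{sig}
\end{equation}

(b) Choose $E$ and $J$ so that on the horizon $L=-2Mm$ and $X=ms_{0}/8M$. Then
$E=-ms_{0}/8M<0$. By continuity, there is $r_{0}\in(2M,3M)$ such that $X>0$,
$(P^{r})^{2}>0$ and $\beta<2$ for $2M\leq r\leq r_{0}$. Emitted inwards at
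$r_{0}$, this particle reaches the horizon subluminally.

\medskip
\textit{2. Flights.} We call the spheres $r_{i}=r_{0}+i\delta$, $i=0,\dots,I$,
stations. Here $r_{I}=5M$, and $\delta<M$ will be taken small. A flight is a piece
of trajectory with $m=1$ and $s\leq s_{0}$ that starts on a station with
$|\mathbf{p}|<2$, ends on a station (possibly the same one), and lasts a time
$0<\Delta t<t_{0}$.

The constant $t_{0}$ does not depend on $\delta$ and is chosen as follows. The
displacement after time $\Delta t$ has the form
$\Delta t\,\mathbf{V}(\mathbf{p},\Delta t)$, where $\mathbf{V}$ is smooth and
$\mathbf{V}(\mathbf{p},0)$ is the initial coordinate velocity. The initial data
lie in a compact set. So we can take $t_{0}$ so small that $|\mathbf{p}|\leq 3$
throughout each flight and $\partial\mathbf{V}/\partial\mathbf{p}$ is invertible.

By the inverse function theorem, every event near the end of a flight is reached
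by a nearby trajectory from the same starting event. Let $\Delta\phi$ be the
angle between the two ends. It follows that each flight can be approximated
arbitrarily well by flights between the same stations with rational $\Delta t/M$
and $\Delta\phi/\pi$. We call these flights rational.

To a particle we assign the triple $w=(E,P^{r},\Sigma)$. It is linear in
$(P^{\mu},S^{\mu\nu})$ and invariant under time translations, rotations and
spatial reflections. Let $\mathcal{V}=(\mathbb{R}^{3})^{I+1}$, with one copy of
$\mathbb{R}^{3}$ for each station. A flight defines the vector
$w^{+}-w^{-}\in\mathcal{V}$. Here $w^{-}$ is its initial triple, placed in the
copy belonging to the station of departure, and $w^{+}$ is its final triple,
placed in the copy belonging to the station of arrival.

\medskip
\textit{3. Only the energy is monotonic.} Let $\Phi=(\Phi_{0},\dots,\Phi_{I})$ be
a linear function on $\mathcal{V}$ such that $\Phi(w^{+}-w^{-})\leq 0$ for every
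flight. We claim that, for small enough $\delta$,
\begin{equation}
\Phi_{i}(w)=\kappa E\quad\text{for all }i,  \label{claim}
\end{equation}
with a single constant $\kappa$.

Consider first the stations $I$ and $I-1$, where $r>4M$. A spinless particle obeys
$d^{2}r/d\tau^{2}=[(r-3M)\beta^{2}-M]/r^{2}$, with $\tau$ the proper time. This is
positive for $\beta=1$ and negative for $\beta=0$. Launch such a particle with
small $|P^{r}|$, inwards in the first case and outwards in the second. It soon
returns to the same station with the same $E$ and the opposite $P^{r}$. Both
signs of the change in $P^{r}$ occur, so $\Phi_{i}=\kappa_{i}E+\sigma_{i}\Sigma$
on these two stations.

Next, launch an aligned particle from $r_{I}$ with $\beta=1$,
$\gamma\sinh\psi=-1$ and $s=0$, $s_{0}/2$ or $s_{0}$. For small $\delta$, it
reaches $r_{I-1}$ in a flight. Reversing $P^{r}$ gives a flight back with the same
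$E$ and $J$. Hence $\Phi$ has equal values at the two ends. For $s=0$ this gives
$\kappa_{I}=\kappa_{I-1}\equiv\kappa$. For the other two values of $s$, eq.
(\ref{al}) then gives
\begin{equation}
\sigma_{I}\,r_{I-1}(1-q_{I-1}s^{2})=\sigma_{I-1}\,r_{I}(1-q_{I}s^{2}).
\end{equation}
Since $q_{I}\neq q_{I-1}$, we get $\sigma_{I}=\sigma_{I-1}=0$.

Now we descend by induction, using the tilted states
\begin{equation}
\beta=1,\qquad s_{1}=\pm\frac{s_{0}}{2},\qquad s_{2}=\frac{s_{0}}{2},\qquad
|s_{3}|\leq\frac{s_{0}}{2},\qquad |\psi|\leq\eta.  \label{rope}
\end{equation}
At $\psi=0$, eq. (\ref{u}) gives
\begin{equation}
\frac{dr}{dt}=\pm\frac{3fqs_{0}^{2}}{4A}\neq 0,\qquad\text{although }P^{r}=0.
\end{equation}
By compactness, there are $\eta,\varepsilon>0$ and $t_{1}\in(0,t_{0})$ with the
following property. Every trajectory through a state (\ref{rope}) at
$r_{0}\leq r\leq 5M$ has $\pm dr/dt>\varepsilon$ and $|\mathbf{p}|<2$ for a time
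$t_{1}$ before and after that state. Take $\delta<\varepsilon t_{1}$. Then each
state (\ref{rope}) on station $i<I$ with the upper sign begins a flight to station
$i+1$. Each one with the lower sign ends a flight from station $i+1$.

The triple $w$ does not depend on the sign of $s_{1}$. Suppose that
$\Phi_{i+1}=\kappa E$. Since $E$ is conserved, the outward flight gives
$\Phi_{i}(w)\geq\kappa E$ and the inward flight gives $\Phi_{i}(w)\leq\kappa E$.
By linearity, the resulting equality holds for any mass. As $m$, $\psi$ and
$s_{3}$ vary, the values
\begin{equation}
(X,P^{r},\Sigma)=m\,(\sqrt{2f}\cosh\psi,\ \sqrt{2f}\sinh\psi,\ s_{3})
\end{equation}
cover an open set, and so do the triples $w$. Therefore $\Phi_{i}=\kappa E$
identically. This proves (\ref{claim}).

\medskip
\textit{4. Balance of momentum and spin.} We add three states of unit mass that
leave station 0 and do not return:
\begin{itemize}
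\item $w_{1}$ is the particle (b), with $E<0$;
\item $w_{2}$ is spinless and falls radially, with $E=m$;
\item $w_{3}$ is spinless and escapes radially, with $E>m$.
\end{itemize}
Consider all flight vectors together with $-w_{1},-w_{2},-w_{3}$. If a linear
function is nonpositive on all of them, it has the form (\ref{claim}). Then
$w_{1}$ gives $\kappa\leq 0$ and $w_{2}$ gives $\kappa\geq 0$, so the function
vanishes.

A convex cone that is not the whole of $\mathcal{V}$ lies in a closed half-space.
Hence the combinations of our vectors with nonnegative coefficients fill
$\mathcal{V}$. We say that the vectors span $\mathcal{V}$ positively. Finitely many
of them suffice, since it is enough to represent the basis vectors and their
negatives. We keep such a finite set of flights, labelled by $\alpha$, and all
three vectors $-w_{j}$.

A finite set spans positively if and only if every linear function of unit norm
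is strictly positive on some member. By compactness of the unit sphere, this
property survives small perturbations. We use this twice. First, we replace each
flight by a nearby rational one. Then there are a time step $h$ and an integer $l$
such that every $\Delta t_{\alpha}=k_{\alpha}h$ with an integer $k_{\alpha}\geq 1$,
and every $\Delta\phi_{\alpha}$ is a multiple of $2\pi/l$. Second, we replace
$w_{\alpha}^{+}$ by $\Lambda^{-k_{\alpha}}w_{\alpha}^{+}$, where $\Lambda>1$ is close
enough to 1.

The resulting vectors still span positively. Write minus their sum as a
nonnegative combination of them, and add the sum back. We obtain
\begin{equation}
\sum_{\alpha}\mu_{\alpha}\Lambda^{-k_{\alpha}}w_{\alpha}^{+}
=\sum_{\alpha}\mu_{\alpha}w_{\alpha}^{-}+\sum_{j=1}^{3}\mu_{j}w_{j},
\qquad \mu_{\alpha}>0,\quad\mu_{j}>0.  \label{bal}
\end{equation}

\medskip
\textit{5. The cascade.} Rotate each flight so that both its ends lie on the
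equator. The collisions take place at the events
\begin{equation}
t=kh,\qquad r=r_{i},\qquad\theta=\frac{\pi}{2},\qquad\phi\in\frac{2\pi}{l}\mathbb{Z},
\label{lat}
\end{equation}
where, for the moment, $k$ runs over all integers. Each such event is fixed by a
group of four isometries, generated by the reflections in $\theta$ and in $\phi$
about it. Averaging over this group removes all components of $P^{\mu}$ and
$S^{\mu\nu}$ except $P^{t}$, $P^{r}$ and $S^{rt}$. These three are determined by
$w$.

From each event (\ref{lat}) we launch the four mirror images of every flight
$\alpha$ that starts on its station, each with mass $\mu_{\alpha}\Lambda^{k}/4$.
(Coinciding images are regarded as one particle.) On station 0 we also launch the
four images of each state $w_{j}$, with masses $\mu_{j}\Lambda^{k}/4$.

Every flight ends at another event (\ref{lat}). At an event with label $k$, there
arrive four mirror images of every flight that ends on its station, each with mass
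$\mu_{\alpha}\Lambda^{k-k_{\alpha}}/4$. Both the incoming and the outgoing totals are
thus invariant under the reflections. Their triples agree by (\ref{bal}).
Consequently, \textit{all components of $P^{\mu}$ and $S^{\mu\nu}$ are conserved at
every collision.} The total momentum at a collision is $\Lambda^{k}$ times a
timelike vector that depends only on the station.

\medskip
\textit{6. Supply from infinity.} Discard all events with $k<0$ and the particles
launched from them. This leaves a deficit of incoming momentum and spin at the
finitely many events with $0\leq k<\max k_{\alpha}$. Each deficit is invariant
under the reflections and is made up as follows.

A mirror pair of particles (a) from infinity, with suitable mass and sign in
(\ref{sig}), supplies the missing $S^{rt}$. What is still missing is some vector
$\Pi$ in the $(t,r)$ plane. Let $U_{0}$ be the four-velocity of radial fall from
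rest at infinity. For large $\mu$, the vector $\mu U_{0}-\Pi$ is timelike and
future-directed. We send in a spinless particle with momentum $\mu U_{0}$, and add
to the products a spinless particle with momentum $\mu U_{0}-\Pi$. The latter
follows a geodesic and takes no further part.

Only finitely many particles have now come from infinity. Multiplying all masses
by a constant, we can give their total energy any value $E_{0}>0$. Each time step
contains $(I+1)l$ collisions. With $\Lambda_{1}=\Lambda^{1/[(I+1)l]}$, we arrive at
the main result.

\medskip
\noindent\textbf{Result 2.} \textit{For any $s_{\max}>0$ and $E_{0}>0$ there is an
infinite cascade in which the $N$-th collision has}
\begin{equation}
E_{c.m.}\geq c_{1}\Lambda_{1}^{N}E_{0},  \label{main}
\end{equation}
\textit{with constants $c_{1}>0$ and $\Lambda_{1}>1$. The energy that escapes to
infinity, carried by the particles $w_{3}$, is also unbounded.}
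\medskip

The large values in (\ref{main}) come from growing masses. They can be converted
into the BSW collision of two particles with fixed masses. Take particle 1 of
Sec.~\ref{sec:direct}, with $\mathcal{D}_{H}>0$, $s\leq s_{\max}$ and any $e>0$. We
create it, together with its mirror images, at an event just before its
collision at $r_{c}<r_{0}$. By symmetry, this event can be placed on the world
line of any of the particles $w_{2}$.

We now repeat step 6 at this event. The required total $\Sigma$ tends to
$4m_{1}\beta_{H}sn_{3}$ as $r_{c}\rightarrow 2M$. By (\ref{sig}), the pair (a)
therefore needs only a bounded energy. The role of $\mu U_{0}$ is played by a
particle $w_{2}$ with sufficiently large $k$, which costs nothing further.
Finally, a spinless usual particle 2 is sent radially from infinity to meet
particle 1. \textit{Thus the divergence (\ref{ecm}) is realized with fixed
$m_{1}$, $m_{2}$ and $e$, while the total energy sent from infinity stays bounded
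as $r_{c}\rightarrow 2M$.}

\section{Restrictions on multiple scattering}
\label{sec:restr}

We now show that the tilt and the large number of collisions are both needed.
Following the method of \cite{cws}, we look for a positive quantity that is
additive in collisions and controlled between them. Near the horizon, ours is a
particle version of the red-shift estimate of Dafermos and Rodnianski \cite{dr}.
In this section $M=1$, and all spins are smaller than a sufficiently small
absolute constant $s_{\ast}\leq 1/10$.

Let $v$ be the advanced time, $dv=dt+dr/f$, and put $\chi=f^{-1/2}\exp\psi$. Then
\begin{equation}
P^{v}=\frac{X+P^{r}}{f}=m\gamma\chi,\qquad
X=\frac{m\gamma}{2}\left(f\chi+\frac{1}{\chi}\right).
\end{equation}
The quantity $W=X+P^{v}$ is positive and additive. For any future-directed
timelike momentum, $-P_{\mu}P^{\mu}\leq P^{v}(X-P^{r})\leq 2XP^{v}\leq W^{2}$. Hence
$E_{c.m.}$ does not exceed the sum of $W$ over the colliding particles. Similarly,
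$m\beta\leq m\gamma\leq W$, so (\ref{E}) gives $|E-X|\leq W/40$.

Define $Q=E$ for $r\geq 5/2$. For $r<5/2$, define
\begin{equation}
Q=E+\frac{G}{160},\qquad G=r^{3}P^{v}-\left(\frac{625}{8}+\frac{5}{2}-r\right)X.
\label{Q}
\end{equation}
Since $Q$ is linear in $(P^{\mu},S^{\mu\nu})$, its sum is conserved in collisions.
In the outer region, $W\leq 11X$. In the inner region, $r^{3}\geq 8$ and the bracket
in (\ref{Q}) is less than 80. So in both regions
\begin{equation}
\frac{W}{40}\leq Q\leq 2W,\qquad E\leq 2W.  \label{QW}
\end{equation}

Let us show that $G$ decreases in the inner region. Put $m=1$. All the estimates
below are uniform in $\beta$ and $\chi$. By (\ref{u}),
$u^{0}=\gamma[1+O(s^{2})]$, $u^{2}=\beta[1+O(s^{2})]$ and
$u^{1}=O(s^{2}\gamma^{2})$. Subluminality gives $|u^{3}|<u^{0}$ and
$(u^{1})^{2}<(u^{0})^{2}-(u^{2})^{2}=O(1+s^{2}\gamma^{2})$. Using the first estimate
of $u^{1}$ for $s\gamma\leq 1$ and the second for $s\gamma\geq 1$, we find
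$u^{1}=O(s\gamma)$. By (\ref{F}), the frame components of $DP/d\lambda$ are
$O(s\gamma^{2})$.

The gradient $\nabla_{\mu}v$ has components $(\chi,\chi,0,0)$, and
$\nabla_{\mu}\nabla_{\nu}v=-r^{-2}\nabla_{\mu}v\nabla_{\nu}v+r^{-1}\Omega_{\mu\nu}$,
where $\Omega_{\mu\nu}$ is the projector onto the sphere. For the Killing vector
$\xi=\partial_{t}$, we have $|P^{\mu}u^{\nu}\nabla_{\nu}\xi_{\mu}|=\gamma|u^{1}|/r^{2}$.
With $Y=\gamma^{2}(\chi^{2}+1+\chi^{-2})$, it follows that
\begin{gather}
\frac{dP^{v}}{d\lambda}=-\frac{\gamma^{2}\chi^{2}}{r^{2}}+\frac{\beta^{2}}{r}+O(sY),
\qquad\frac{dX}{d\lambda}=O(sY), \\
\frac{dr}{d\lambda}=\frac{\gamma}{2}\left(f\chi-\frac{1}{\chi}\right)
+O\!\left(s\gamma\chi+\frac{s\gamma}{\chi}\right).
\end{gather}
Therefore
\begin{equation}
\frac{dG}{d\lambda}=-\gamma^{2}\left[\left(4r-\frac{3r^{2}}{2}-\frac{f^{2}}{4}\right)\chi^{2}
+r^{2}\left(\frac{3}{2}-\frac{\beta^{2}}{\gamma^{2}}\right)+\frac{1}{4\chi^{2}}\right]+O(sY).
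\end{equation}
For $2<r\leq 5/2$, the coefficient of $\chi^{2}$ exceeds $1/2$ and the middle term
exceeds 2. So $dG/d\lambda\leq-Y/4+O(sY)<0$ if $s_{\ast}$ is small. Thus $Q$ can
increase only by jumps at $r=5/2$. There $f=1/5$, and
\begin{equation}
G=\frac{625}{8}P^{r}.  \label{jump}
\end{equation}

For an aligned spin, $u^{1}=0$, so $P^{r}$ has the sign of $dr/d\lambda$. By
(\ref{jump}), $Q$ then cannot increase at a crossing in either direction. The sum
of $Q$ over all particles never exceeds $E_{0}$, and (\ref{QW}) gives
$E_{c.m.}\leq 40E_{0}$.

For a general spin, let $Q_{in}$ be the value of $Q$ when the particle is created.
For a particle from infinity, $Q_{in}=E$. By (\ref{QW}), $E\leq 80Q_{in}$. At each
entry into the inner region, $Q\leq 2W\leq 80E$. Hence $Q\leq 6400\,Q_{in}$ along
the whole world line. So one collision multiplies the sum of $Q_{in}$ over all
particles by at most 6400. Using (\ref{QW}) once more, we obtain the following.

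\medskip
\noindent\textbf{Result 3.} \textit{There is an absolute constant $s_{\ast}>0$
such that, in any cascade with $s_{\max}\leq s_{\ast}M$, the $N$-th collision has
$E_{c.m.}\leq 40\cdot 6400^{N}E_{0}$. If all spins are aligned, then
$E_{c.m.}\leq 40E_{0}$ for all $N$.}
\medskip

We have not tried to optimize the numerical constants.

\section{Discussion and conclusions}

The restriction $E/m<\frac{1}{2\sqrt{3}}$ belongs to the aligned spin and not to
the BSW effect itself. It is the case $\vartheta=0$ of (\ref{tilt}), and it
disappears for $\vartheta\geq 45^{\circ}$.

For small spins, we have also settled the question of multiple scattering raised
in \cite{z}. With bounded energy from infinity, the scenario fails if the spins
are aligned or the number of collisions is bounded. With tilted spins it works,
and the largest attainable value of $\ln(E_{c.m.}/E_{0})$ is bounded above and
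below by increasing linear functions of $N$. Thus an arbitrarily small spin
removes the prohibition on energy gain that holds for geodesic particles near a
nonrotating or slowly rotating black hole \cite{cws}. The origin of the difference
is seen in (\ref{jump}). For a tilted spin, the radial momentum and the radial
velocity can have opposite signs.

These statements are exact for pole-dipole test particles with the Tulczyjew
condition, and we do not claim more. Result 2 is an existence theorem. It uses
finely arranged many-particle collisions and gives no useful estimate of
$\Lambda_{1}$. Result 3 does not cover spins of order $M$. Backreaction is
neglected, although for any prescribed ratio $E_{c.m.}/E_{0}$ all masses up to that
stage can be made as small as desired. The hidden momentum is quadratic in spin,
as is the neglected spin-induced quadrupole.

Finally, by (\ref{X}) and (\ref{E}), $E<0$ requires $\sqrt{f}<s/4M$. For small
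spin, this means a proper distance from the horizon of at most about $s$. This is
the minimum size of a classical spinning body with positive energy density
\cite{mol,wald}, so there is no conflict with the area theorem for such bodies.
The near-critical particles of \cite{z} lie in the same layer. Within the
point-particle model in which the problem was posed, the Schwarzschild black hole
gives unbounded collision energy from a finite supply at infinity.

\end{document}
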